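# Budget-Feasible Contracts Beyond Binary Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximation algorithms for combinatorial multi-agent contracts assume that the project either succeeds or fails. With more outcomes they compete only with linear contracts, which are then no longer optimal. We give guarantees against nonlinear contracts for any number of outcomes, assuming that the probability of reaching each reward level is submodular in the team.

Suppose there are $m$ positive rewards, the largest at most $H$ times the smallest. The governing parameter is the number of reward scales, $K\le\min(m,1+\log_2H)$. We have three main results. First, under any budget, an efficiently computable linear contract is an $O(K)$-approximation to the best monotone contract, for profit, welfare and reward. Second, in large markets, where linear contracts still lose $\Omega(K)$, threshold bonuses give an $O(\sqrt K)$-approximation in polynomial time. Neither exponent can be improved unless NP has efficient algorithms. Third, with no budget and monotone likelihood ratios, linear contracts are within a constant factor of the optimum over all contracts. We also prove the conjecture of Feldman, Gal-Tzur, Ponitka and Schlesinger on the price of frugality for profit.

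## 1 Introduction

A principal who hires a team usually sees what the team produced, but not who worked. The theory of paying such a team goes back to Holmström [Hol82]. Its combinatorial form was introduced in [BFNW12] and developed in [DEFK23].

Consider a firm that asks several laboratories to search for a drug candidate and learns only the value of the best one found. Effort has diminishing returns, since laboratories may find comparable candidates. The result may be worthless, useful or a breakthrough. The firm may offer one laboratory a royalty, another a bonus for any usable result, and a third a prize for a breakthrough.

The algorithmic theory covers the case of two outcomes. For submodular success probabilities, [DEFK23] give a constant-factor approximation to the optimal profit. Feldman, Gal-Tzur, Ponitka and Schlesinger [FGPS25] extend it to every budget and to other objectives. Both papers note that, with more outcomes, their guarantees hold relative to the best *linear* contract, which pays each agent a fixed share of the reward. They say nothing about the bonuses and prizes in our example.

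**Many outcomes.** With two outcomes, all agents are paid on the same event and compete for one budget. With more outcomes, different agents can be paid on different events, and each event has its own budget. This raises three questions.

**Question 1:** *Can we efficiently approximate the best nonlinear contract for a team?*

**Question 2:** *How much do linear contracts lose?*

**Question 3:** *Can an efficient algorithm do better than every linear contract?*

### 1.1 Our Results

We impose the usual assumption on every possible definition of success: for each reward level, the probability of reaching it is monotone and submodular in the set of working agents. A contract is *budget-feasible* if it never pays more than a fraction $B$ of the realized reward. It is *monotone* if no agent's pay falls when the reward rises. With two outcomes this is the submodular model of [FGPS25].

| Benchmark | Loss of linear contracts | Polynomial time | Hardness |
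|---|---|---|---|
| Monotone, budget-feasible | $\Theta(K)$ | $O(K)$ | $K^{1-\varepsilon}$ (*) |
| Same, large market | $\Theta(K)$ | $O(\sqrt K)$ | $K^{1/2-\varepsilon}$ |
| Monotone, no budget | $\Theta(K')$ | $O(K')$ | $(K')^{1-\varepsilon}$ |
| Arbitrary, no budget, MLRP | at most $18$ | $O(1)$ | |
| Arbitrary, no budget | $\Theta(n)$ | $O(n)$ | $\Omega(n)$ |

*Table 1. There are $n$ agents, and $K'=\min(m,1+\log_2(1/\pi))$, where $\pi$ is the smallest positive probability of reaching a reward level. The last three rows concern profit. (\*) For profit and welfare this bound needs a fixed $B<1$. At $B=1$ we prove only $K^{1/2-\varepsilon}$ for these two objectives.*

**Theorem 1 (Linear Contracts under a Budget).** *For every budget, and for each of profit, welfare and reward, a linear contract that $O(K)$-approximates the best monotone budget-feasible contract can be found in polynomial time.*

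If the positive rewards lie within a constant factor of each other, this is a constant-factor approximation for any number of agents and outcomes. For reward, and for all three objectives when $B\le1/2$, a bounded coefficient of variation is already enough (Theorem 4.2). The budget is essential here. Without it, the problem is hard to approximate within $m^{1-\varepsilon}$ even when $H\le2$.

**Theorem 2 (Beating Linear Contracts).** *A randomized polynomial-time algorithm finds a monotone budget-feasible contract with the following guarantee. Its expected profit is an $\Omega(1/\sqrt K)$ fraction of the reward of every monotone budget-feasible contract that never gives one agent more than a $1/(128K)$ fraction of the budget.*

**Theorem 3 (No Budget).** *Under the monotone likelihood ratio property (MLRP), the best linear contract earns at least $1/18$ of the optimal profit over all contracts. Without MLRP, it earns an $\Omega(1/K')$ fraction of the optimal profit over monotone contracts.*

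So under MLRP, every approximation guarantee against linear contracts also holds, up to a constant, against all contracts. Section 6 proves the lower bounds in Table 1. Appendix A proves Conjecture 5.10 of [FGPS25].

### 1.2 Key Techniques and Insights

**Telescoping across thresholds.** The marginals of one submodular function sum to at most its value, and this fact drives the two-outcome theory. Applying it to each threshold separately loses a factor of $m$. We show that nothing is lost even when every agent picks his own threshold, because the events of reaching the thresholds are nested. This is why the bounds depend on scales and not on outcomes.

**Virtual contracts.** Telescoping turns a monotone contract into a fictitious linear contract that overspends by a factor $O(K)$. We then downsize it to a real one.

**Agents who undermine each other.** To beat linear contracts, we pay different agents from different scales. An agent paid from one scale may then destroy the incentives of agents paid from another. The potential-function arguments for linear contracts no longer apply, and the conflicts can encode independent set. We sample each agent with probability inversely proportional to his expected contribution, and then discard the agents who were undermined. An agent who could do much damage also contributes much, so he is sampled rarely. A constant fraction of the value survives.

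### 1.3 Organization

Section 2 defines the model and Section 3 develops the structural tools. Section 4 analyzes linear contracts, Section 5 gives the large-market algorithm, and Section 6 proves the lower bounds.

### 1.4 Related Work

**Combinatorial contracts.** The closest papers are [DEFK23] and [FGPS25]. We use the square-root weights of the first and the downsizing idea of the second. Doubling payments to recover incentives comes from [DEFK25]. Welfare is also studied in [AHT25]. Recent work improves the constants for submodular rewards [FSS26], settles subadditive rewards with demand queries [EFMS26], and proves hardness for budgets with combinatorial actions [FGPS26]. All of these guarantees concern two outcomes or linear contracts.

**Richer outcomes.** In [CMG23] and [GH24], each agent has his own observable outcome. In multi-project contracts [ACC+25], each agent affects only the project he is assigned to, so the conflicts of Section 5 do not arise. General outcomes are treated in [CBCG24] for explicitly listed action profiles, and in [DGS24] through optimality conditions for continuous effort. We know of no earlier approximation guarantee against nonlinear contracts in the set-function model with a shared outcome.

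**Simple contracts.** The loss of linear contracts for one agent is determined in [DRT19], and it grows with the number of actions. Monotone contracts [Inn90], MLRP together with diminishing returns [Rog85], and large markets [AGN14] are standard assumptions.

**Borrowed tools.** Our use of a correlation inequality follows the analysis of monotone contention resolution schemes [CVZ14]. Lemma 6.2 uses the graph-product argument of [CLN13].

## 2 Model and Preliminaries

**The model.** There is a set $A$ of $n$ agents. Agent $i$ either works, at cost $c_i\ge0$, or shirks at no cost. The principal observes only a reward $r\in\{r_0,\dots,r_m\}$, where $0=r_0<r_1<\dots<r_m$. Let $H=r_m/r_1$. When the team $S$ works, write
$$F_j(S)=\Pr\nolimits_S[r=r_j],\qquad G_j(S)=\Pr\nolimits_S[r\ge r_j],\qquad f(S)=\mathbb E_S[r].$$

Throughout, $G_1,\dots,G_m$ are monotone and submodular, and $G_j(\emptyset)=0$. The same then holds for $f=\sum_j(r_j-r_{j-1})G_j$. For example, the assumption holds if $r=\max_{i\in S}X_i$ for arbitrarily correlated nonnegative variables $X_i$. Algorithms have value oracles for the $G_j$ and may take square roots.

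For a set function $h$, let $h(i\mid T)=h(T\cup\{i\})-h(T\setminus\{i\})$. For a vector $x$, let $x(T)=\sum_{i\in T}x_i$.

**Contracts and equilibria.** A contract specifies payments $t_i(r)\ge0$ and a team $S$ that is a pure Nash equilibrium under them. Agents outside $S$ need not be paid, so the requirement is
$$\mathbb E_S[t_i]-\mathbb E_{S\setminus\{i\}}[t_i]\ge c_i\qquad\text{for all } i\in S.\tag{1}$$
The contract is *monotone* if every $t_i$ is nondecreasing, and *linear* if $t_i(r)=\alpha_ir$.

**Budgets and objectives.** Given $B\in(0,1]$, a contract is *budget-feasible* if $\sum_it_i(r)\le Br$ for every $r$. It is *$\eta$-small* if also $t_i(r)\le\eta Br$ for all $i$ and $r$.

Its *reward* is $f(S)$, its *welfare* is $f(S)-c(S)$, and its *profit* is $f(S)-\sum_i\mathbb E_S[t_i]$. By (1), profit $\le$ welfare $\le$ reward. For one of these objectives $\varphi$, let $\mathrm{Lin}_\varphi$ be its maximum over budget-feasible linear contracts. We write $\Lambda=\mathrm{Lin}_{\rm profit}$.

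**Theorem 2.1 ([FGPS25, Corollary 4.3]).** *For submodular $f$, every $B\in(0,1]$ and each of the three objectives $\varphi$, a budget-feasible linear contract of value $\Omega(\mathrm{Lin}_\varphi)$ can be computed in polynomial time with value queries to $f$.*

(That paper takes $f\le1$, which we obtain by dividing rewards and costs by $r_m$.)

**Scales.** Let $\rho_1=r_1$, and let $\rho_{\ell+1}$ be the smallest reward that is at least $2\rho_\ell$. This gives $K\le\min(m,1+\log_2H)$ values. *Scale* $\ell$ consists of the rewards in $[\rho_\ell,2\rho_\ell)$. Define
$$g_\ell(S)=\rho_\ell\Pr\nolimits_S[r\ge\rho_\ell],\qquad g=\sum_\ell g_\ell .$$
For every reward $r$,
$$r/2\le\sum_{\ell:\rho_\ell\le r}\rho_\ell\le2r,\qquad\text{and hence}\qquad f/2\le g\le2f.\tag{2}$$

**Likelihood ratios.** An instance satisfies *MLRP* if $F_k(S)F_j(S\setminus\{i\})\ge F_j(S)F_k(S\setminus\{i\})$ for all $i\in S$ and all $j<k$. One example is $\Pr_S[r\le z]=\Phi(z)^{s(S)}$, where $\Phi$ is a distribution function with $\Phi(0)>0$ and $s$ is normalized, monotone and submodular.

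## 3 Structural Insights

### 3.1 Telescoping Across Thresholds

**Lemma 3.1 (Telescoping).** *Let $T\subseteq S$ and $k\ge1$. Give each $i\in T$ an index $j(i)\ge k$. Then $\sum_{i\in T}G_{j(i)}(i\mid S)\le G_k(T)$.*

*Proof.* Number the members of $T$ as $1,\dots,s$ so that $j(1)\ge\dots\ge j(s)$. Let $T_a=\{1,\dots,a\}$, $D_a=G_{j(a)}(T_a)$ and $D_0=0$. Then
$$D_a=G_{j(a)}(T_{a-1})+G_{j(a)}(a\mid T_{a-1})\ge D_{a-1}+G_{j(a)}(a\mid S).$$
The inequality uses that a lower threshold is reached at least as often as a higher one, together with submodularity. Sum over $a$ and use $D_s\le G_k(T)$. ∎

**Lemma 3.2 (Scale Decomposition).** *Let $(t,S)$ be monotone and budget-feasible. There are numbers $\beta_{i\ell},\mu_{i\ell}\ge0$, for $i\in S$ and $\ell\le K$, such that:*

1. $c_i\le\sum_\ell\beta_{i\ell}\mu_{i\ell}$;
2. $\sum_i\beta_{i\ell}\le2B$;
3. $\sum_{i\in T}\mu_{i\ell}\le g_\ell(T)$ *for every $T\subseteq S$.*

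*Moreover, $c_i\le Bf(\{i\})$. If the contract is $\eta$-small, then $\beta_{i\ell}\le2\eta B$ and $c_i\le\eta Bf(\{i\})$.*

*Proof.* The budget forces $t_i(0)=0$. Put $b_{ij}=t_i(r_j)-t_i(r_{j-1})\ge0$. Then (1) reads $c_i\le\sum_jb_{ij}G_j(i\mid S)$. With $j$ ranging over scale $\ell$, define
$$\beta_{i\ell}=\frac1{\rho_\ell}\sum_jb_{ij},\qquad\mu_{i\ell}=\rho_\ell\max_jG_j(i\mid S).$$

Item 1 is immediate, and item 3 is Lemma 3.1. Let $r<2\rho_\ell$ be the largest reward in scale $\ell$. Then $\beta_{i\ell}\le t_i(r)/\rho_\ell$, which gives both bounds on $\beta$. Finally, submodularity gives $c_i\le\sum_jb_{ij}G_j(\{i\})=\mathbb E_{\{i\}}[t_i]$, which gives both bounds on $c_i$. ∎

The next lemma says that reducing many marginals requires producing value.

**Lemma 3.3 (Crowding Out).** *Let $h$ be monotone and submodular, and let $a(T)\le h(T)$ for all $T\subseteq S$. Then every set $R$ satisfies $\sum_{i\in S}(a_i-h(i\mid R))^+\le h(R)$.*

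*Proof.* Let $D$ index the positive terms. Then $a(D)\le h(D\cup R)\le h(R)+\sum_{i\in D}h(i\mid R)$. ∎

### 3.2 Downsizing Virtual Contracts

In the next lemma, $x_i$ plays the role of a share and $y_i$ that of a marginal contribution.

**Lemma 3.4 (Downsizing).** *Let $x_i,y_i\ge0$ satisfy $c_i\le x_iy_i$ for $i\in S$, and let $x(S)\le\kappa B$. Then $S$ can be partitioned into at most $8\kappa+1$ parts so that every part $P$ with $|P|\ge2$ satisfies $f(P)-y(P)/2\le2\Lambda$.*

*Proof.* Start with singletons. Repeatedly merge two parts whose combined $x$-weight is at most $B/4$. At the end, at most one part has weight at most $B/8$, so there are at most $8\kappa+1$ parts.

A part $P$ with $|P|\ge2$ has $x(P)\le B/4$. Starting from $P'=P$, delete any $i$ with $f(i\mid P')<y_i/2$, until no such agent remains. Then $f(P')\ge f(P)-y(P)/2$. The shares $\alpha_i=2x_i$ satisfy (1) on $P'$ and sum to at most $B/2\le1/2$. Hence $\Lambda\ge f(P')/2$. ∎

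From now on, $w_i=\sqrt{c_i}$.

**Corollary 3.5.** *Suppose that $c_i\le Bf(\{i\})$ for all $i\in S$, and that $w(S)^2\le\kappa Bf(S)$ with $\kappa\ge1$. Then $f(S)\le36\kappa\,\mathrm{Lin}_{\rm reward}$. If also $c_i\le f(\{i\})/2$ for all $i\in S$, then $f(S)\le36\kappa\Lambda$.*

*Proof.* The claim is trivial if $w(S)=0$. Otherwise let $V=f(S)>0$, and apply Lemma 3.4 with $x_i=w_iw(S)/V$ and $y_i=w_iV/w(S)$. Since $y(S)=V$, subadditivity gives
$$V/2\le\sum_P\big(f(P)-y(P)/2\big).$$
There are at most $9\kappa$ parts, and each non-singleton contributes at most $2\Lambda$. A singleton $\{i\}$ can be hired alone with share $c_i/f(\{i\})\le B$. It therefore contributes at most $\mathrm{Lin}_{\rm reward}$, and at most $2\Lambda$ if $c_i\le f(\{i\})/2$. ∎

## 4 Linear Contracts Against Nonlinear Ones

Theorem 2.1 turns each bound in this section, apart from Remark 4.3, into a polynomial-time algorithm at the cost of a constant factor. These algorithms query only $f$.

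### 4.1 With a Budget

**Theorem 4.1.** *For each of the three objectives $\varphi$, every monotone budget-feasible contract has value at most $132K\cdot\mathrm{Lin}_\varphi$.*

*Proof.* Apply Lemma 3.2 and set $x_i=2\sum_\ell\beta_{i\ell}$ and $y_i=\frac12\sum_\ell\mu_{i\ell}$. Then $c_i\le x_iy_i$ and $x(S)\le4KB$. By (2), $y(T)\le g(T)/2\le f(T)$ for all $T\subseteq S$. Lemma 3.4 therefore gives at most $33K$ parts, and each non-singleton part has $f(P)\le4\Lambda\le4\,\mathrm{Lin}_\varphi$.

Let $\lambda=0$ for reward and $\lambda=1$ for the other two objectives. The value of the contract is at most
$$f(S)-\lambda c(S)\le\sum_P\big(f(P)-\lambda c(P)\big).$$
For a singleton part $\{i\}$, the linear contract with share $c_i/f(\{i\})\le B$ has value exactly $f(\{i\})-\lambda c_i$. So every term is at most $4\,\mathrm{Lin}_\varphi$. ∎

Only the scales that carry substantial reward matter.

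**Theorem 4.2 (Light Tails).** *Let $(t,S)$ be monotone and budget-feasible with $f(S)>0$, and let $C=\mathbb E_S[r^2\mid r>0]/\mathbb E_S[r\mid r>0]^2$. Then $f(S)=O(1+\log C)\cdot\mathrm{Lin}_{\rm reward}$. If $B\le1/2$, the same holds with $\Lambda$ in place of $\mathrm{Lin}_{\rm reward}$.*

*Proof.* By Lemma 3.2 and Cauchy–Schwarz,
$$w(S)\le\sum_\ell\sum_i\sqrt{\beta_{i\ell}\mu_{i\ell}}\le\sqrt{2B}\sum_\ell\sqrt{g_\ell(S)}.$$
Let $V=f(S)$ and $\bar r=\mathbb E_S[r\mid r>0]$. The trivial bound on a probability, and Markov's inequality for $r^2$, give
$$g_\ell(S)\le V\min(\rho_\ell/\bar r,\ C\bar r/\rho_\ell).$$

The scales with $\rho_\ell<\bar r$ or $\rho_\ell>C\bar r$ contribute at most $7\sqrt V$ to $\sum_\ell\sqrt{g_\ell(S)}$, by two geometric series. At most $1+\log_2C$ scales remain. By Cauchy–Schwarz and (2), they contribute at most $\sqrt{2V(1+\log_2C)}$. Hence $w(S)^2=O(1+\log C)BV$, and Corollary 3.5 applies. ∎

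**Remark 4.3 (Arbitrary Action Sets).** Let each agent have any finite set of actions, including a null action of cost zero. Fix an equilibrium of a monotone budget-feasible contract, with reward $V$. Let $c_i$ be the cost of agent $i$'s equilibrium action. Define $G_j(T)$ by letting $T$ play their equilibrium actions and the others play null, and assume that these functions satisfy the assumption of Section 2.

Lemma 3.2 uses only deviations to the null action, so it still holds. In Lemma 3.4, replace the deletion step as follows. Offer $2x_i$ to each $i\in P$, and let the members with $x_i>0$ play a profile maximizing the expected reward minus $\sum_i\text{cost}_i/(2x_i)$. The other members of $P$ keep their zero-cost actions, and everyone else plays null. The maximized function is a weighted potential, as in [DEFK25]. So the profile is an equilibrium, and its reward is at least $f(P)-y(P)/2$.

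It follows that $V\le33K\max(4\Lambda,\max_if(\{i\}))$. If every agent alone produces less than $V/(33K)$, then some linear contract has profit at least $V/(132K)$, however many actions there are.

### 4.2 Without a Budget

Here the benchmark may pay any nonnegative amounts, and $\Lambda$ is defined with $B=1$. Let $\pi$ be the smallest positive value of any $G_j$, and recall that $K'=\min(m,1+\log_2(1/\pi))$.

**Theorem 4.4.** *Every contract has profit at most $n\Lambda$. Every monotone contract has profit at most $34K'\Lambda$. Under MLRP, every contract has profit at most $18\Lambda$.*

*Proof.* Fix a contract $(t,S)$ with positive profit, and let $y_i=\mathbb E_S[t_i]\ge c_i$. Hiring $i$ alone shows that $f(\{i\})-y_i\le\Lambda$. Subadditivity now gives the first claim.

Suppose that $c_i\le x_iy_i$ and $x(S)\le\kappa$. By Lemma 3.4, the profit is at most
$$\sum_P\big(f(P)-y(P)\big)\le2(8\kappa+1)\Lambda.$$
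It remains to find such an $x$ with $\kappa=2K'$ for monotone contracts, and with $\kappa=1$ under MLRP.

*Monotone contracts.* Let $x_i=\max_jG_j(i\mid S)/G_j(S)$, over the $j\ge1$ with $G_j(S)>0$, and let $j(i)$ attain the maximum. With the increments $b_{ij}$ from Lemma 3.2,
$$c_i\le\sum_jb_{ij}G_j(i\mid S)\le x_i\sum_jb_{ij}G_j(S)\le x_iy_i .$$
For each $j$ we have $\sum_iG_j(i\mid S)\le G_j(S)$, so $x(S)\le m$. Next, group the indices $j$ according to the interval $(2^{-a-1},2^{-a}]$ that contains $G_j(S)$. By Lemma 3.1, the agents whose $j(i)$ lies in one group have total $x$-weight at most $2$. There are at most $1+\log_2(1/\pi)$ groups.

*MLRP.* Let $k\ge1$ be the largest index with $F_k(S)>0$. Then $F_k=G_k$ on all subsets of $S$. Put $x_i=G_k(i\mid S)/G_k(S)$, so that $x(S)\le1$. MLRP gives $F_j(S\setminus\{i\})\ge(1-x_i)F_j(S)$ for $j\le k$, and this is trivial for $j>k$. Thus $\mathbb E_{S\setminus\{i\}}[t_i]\ge(1-x_i)y_i$, and (1) yields $c_i\le x_iy_i$. ∎

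## 5 Beating Linear Contracts in Large Markets

**Theorem 5.1.** *A randomized polynomial-time algorithm always returns a monotone budget-feasible contract, and its expected profit is $\Omega(f(S)/\sqrt K)$ for every monotone, budget-feasible, $\frac1{128K}$-small contract $(t,S)$.*

We run Algorithm 1 and the profit algorithm of Theorem 2.1, and return the more profitable contract. Algorithm 1 computes a number $U$. We show that it earns $\Omega(U)$, and that linear contracts do well when $U$ is small.

**Algorithm 1 (Threshold Bonuses).** Let $B'=B/16$.

1. *Assign agents to scales.* Start with $T_1=\dots=T_K=\emptyset$ and scan the agents. If some $\ell$ satisfies
$$B'g_\ell(i\mid T_\ell)\ge(w(T_\ell)+w_i)^2-w(T_\ell)^2,$$
pick one such $\ell$, set $\ell(i)=\ell$ and $a_i=g_\ell(i\mid T_\ell)$, and add $i$ to $T_\ell$. At the end, let $W_\ell=w(T_\ell)$, $u_\ell=g_\ell(T_\ell)$ and $U=\sum_\ell u_\ell$. If $U=0$, return the empty team.
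2. *Shortlist.* Let $Q$ contain the assigned agents with $2W_{\ell(i)}a_i\ge w_iu_{\ell(i)}$ and $a_i\ge U/(4n)$. If hired, $i\in Q$ receives $(2c_i/a_i)\rho_{\ell(i)}$ whenever $r\ge\rho_{\ell(i)}$. If some $i\in Q$ has $g(\{i\})\ge U$, hire him alone and stop.
3. *Set sampling rates.* Scan $Q$ in increasing order. Let $R_{<i}$ contain each earlier $j\in Q$ independently with probability $q_j$, and let $e_i=\mathbb E[g(i\mid R_{<i})]$. Let $\hat e_i$ be $a_i/4$ plus the average of $O(n^2\log(2n))$ fresh samples of $g(i\mid R_{<i})$. Set $q_i=a_i/(4\hat e_i)\le1$.
4. *Sample and prune.* Draw a fresh set $R$ containing each $i\in Q$ independently with probability $q_i$. Call $i\in Q$ *alive* if $g_{\ell(i)}(i\mid R)\ge a_i/2$. Hire the set $R^\circ$ of alive members of $R$.

By construction and submodularity,
$$a(T_\ell)=u_\ell,\qquad W_\ell^2\le B'u_\ell,\qquad a(T)\le g_\ell(T)\ \text{ for all }T\subseteq T_\ell.\tag{3}$$

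**Lemma 5.2 (The Benchmark Is Cheap Relative to $U$).** *If $(t,S)$ is as in Theorem 5.1, then $w(S)\le67\sqrt{KBU}$.*

*Proof.* Let $Z$ be the set of members of $S$ that Step 1 did not assign. They have $c_i>0$. Marginals only fall and weights only rise during the scan, so the final sets satisfy
$$g_\ell(i\mid T_\ell)\le(2W_\ell w_i+c_i)/B'\qquad\text{for all }i\in Z\text{ and all }\ell.\tag{4}$$

Take $\beta$ and $\mu$ from Lemma 3.2. Smallness gives $\sum_\ell\beta_{i\ell}\le B/64$. Call $\ell$ *useful* for $i$ if $\mu_{i\ell}\ge2c_i/B'=32c_i/B$. The other scales contribute at most $c_i/2$ to $\sum_\ell\beta_{i\ell}\mu_{i\ell}$, so the useful ones contribute at least $c_i/2$. Let $z_{i\ell}$ be proportional to $\beta_{i\ell}\mu_{i\ell}$ on useful scales and zero elsewhere, with $\sum_\ell z_{i\ell}=1$. Then $z_{i\ell}c_i\le2\beta_{i\ell}\mu_{i\ell}$.

Fix $\ell$. All sums below range over $i\in Z$ with $z_{i\ell}>0$. Put $M=\sum z_{i\ell}\mu_{i\ell}$ and $Y_\ell=\sum z_{i\ell}w_i$. By Cauchy–Schwarz,
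$$Y_\ell^2\le\Big(\sum z_{i\ell}c_i/\mu_{i\ell}\Big)M\le4BM.$$
Now apply Lemma 3.3 to $g_\ell$, the weights $\mu_{i\ell}$ and $R=T_\ell$, using $z_{i\ell}\le1$. Then use (4), usefulness and (3):
$$M\le u_\ell+\sum z_{i\ell}\,g_\ell(i\mid T_\ell)\le u_\ell+\frac{2W_\ell Y_\ell}{B'}+\frac M2\le u_\ell+16\sqrt{u_\ell M}+\frac M2.$$
Hence $\sqrt M\le33\sqrt{u_\ell}$, and so $Y_\ell\le66\sqrt{Bu_\ell}$. Finally,
$$w(S)\le\sum_\ell(W_\ell+Y_\ell)\le67\sum_\ell\sqrt{Bu_\ell}\le67\sqrt{KBU}.\qquad∎$$

**Lemma 5.3 (A Constant Fraction of $U$ Survives).** *Algorithm 1 always returns a monotone budget-feasible contract, and its expected profit is at least $U/512$.*

*Proof.* Assume $U>0$.

*Feasibility.* The first test in Step 2 discards $a$-weight at most $u_\ell/2$ from each scale. The second discards at most $U/4$ in total. So $a(Q)\ge U/4$. By the first test and (3),
$$\sum_{i\in Q\cap T_\ell}\frac{2c_i}{a_i}\le\frac{4W_\ell^2}{u_\ell}\le\frac B4$$
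for every scale that meets $Q$. By (2), the total payment never exceeds $Br/2$.

Every hired agent has marginal at least $a_i/2$ in his own scale. For a lone agent this follows from (3). For $R^\circ$ it holds because removing agents only raises marginals. So (1) holds. The profit is at least half the reward, and hence at least a quarter of the team's $g$-value. If the algorithm stops in Step 2, we are done.

*Estimates.* Otherwise every sample in Step 3 lies in $[0,U]\subseteq[0,4na_i]$. By Hoeffding's inequality and a union bound, with probability at least $1/2$ every $i\in Q$ satisfies
$$e_i\le\hat e_i\le e_i+a_i/2 .$$
Fix estimates for which this holds. The remaining expectations are over $R$.

*Most of the weight is alive.* Summing marginals in order gives $\mathbb E[g(R)]=\sum_iq_ie_i\le a(Q)/4$. By (3), Lemma 3.3 applies in each scale. It shows that the agents of $Q$ who are not alive have total $a$-weight at most $2g(R)$. Let $I_i$ indicate that $i$ is alive. Then
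$$\sum_{i\in Q}a_i\,\mathbb E[I_i]\ge a(Q)/2.\tag{5}$$

*Alive agents keep their value.* Let $X_i=g(i\mid R\cap\{1,\dots,i-1\})$, which has mean $e_i$. By submodularity, $g(R^\circ)\ge\sum_{i\in R}X_iI_i$. Both $X_i$ and $I_i$ are nonincreasing functions of $R\setminus\{i\}$.

Harris's inequality [Har60] states that two nonincreasing functions of independent bits are nonnegatively correlated. Thus $\mathbb E[X_iI_i]\ge e_i\mathbb E[I_i]$. Also, $I_i=1$ implies $X_i\ge a_i/2$, so $\mathbb E[X_iI_i]\ge(a_i/2)\mathbb E[I_i]$. Averaging the two bounds gives $\mathbb E[X_iI_i]\ge(\hat e_i/2)\mathbb E[I_i]$.

The event $i\in R$ is independent of $X_iI_i$. Therefore, by (5),
$$\mathbb E[g(R^\circ)]\ge\sum_i\frac{q_i\hat e_i}2\,\mathbb E[I_i]=\frac18\sum_ia_i\mathbb E[I_i]\ge\frac{a(Q)}{16}\ge\frac U{64}.$$
We lose a factor $2$ for the estimates and a factor $4$ in passing to profit. ∎

*Proof of Theorem 5.1.* Let $V=f(S)>0$. By Lemmas 3.2 and 5.2, the second conclusion of Corollary 3.5 holds with $\kappa=\max(1,67^2KU/V)$. So either $\Lambda\ge V/36$ or $\Lambda U\ge V^2/(402^2K)$. In both cases,
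$$\max(\Lambda,U)\ge\frac V{402\sqrt K}.$$
Theorem 2.1 earns $\Omega(\Lambda)$, and Lemma 5.3 earns $\Omega(U)$ in expectation. ∎

## 6 Lower Bounds

Except in Proposition 6.4, each $F_j$ with $j\ge1$ is a nonnegative combination of indicators $\mathbf 1[S\cap X\ne\emptyset]$, and all the coefficients together sum to at most $1$. Each $G_j$ is then a coverage function, and the instance has the form $r=\max_{i\in S}X_i$. A *bonus of $b$ at $z$* pays $b$ whenever $r\ge z$.

### 6.1 The Loss of Linear Contracts

**Proposition 6.1.** *For all $B$, $K$ and $s\ge1$, there is an instance with $m=K$ and $H=2^{K-1}$ in which a monotone, budget-feasible, $\frac1{4s}$-small contract has profit at least $K/2$, while $\mathrm{Lin}_{\rm reward}\le4$.*

*Proof.* Take $K$ groups $A_j$ of $s$ agents each. Let $r_j=2^j$, $F_j(S)=2^{-j}|S\cap A_j|/s$ and $c_i=B/(4s^2)$. Then $f(S)=|S|/s$.

Give each member of $A_j$ a bonus of $Br_j/(4s)$ at $r_j$. This makes everyone work and pays at most $Br/2$. A linear contract needs a share of $B/(4s)$ per agent, so it hires at most $4s$ agents. ∎

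Taking $B=s=1$ gives the $\Omega(K')$ loss without a budget.

Monotonicity cannot be dropped from Theorem 4.1. Take $m$ agents of cost $B/(2m)$, with $r_j=1+j/m$ and $F_j(S)=\mathbf 1[j\in S]/m$. Here $K=1$. Paying $B/2$ to agent $j$ only when $r=r_j$ earns profit at least $1/2$. A linear contract hires at most four agents and has reward at most $8/m$.

### 6.2 Hardness for All Contracts

Let $\Gamma[j]$ denote the closed neighborhood of a vertex $j$ in a graph $\Gamma$. Call $i\in S$ *pivotal* if $\Gamma[j]\cap S=\{i\}$ for some $j$. Write $\chi_j(S)=\mathbf 1[S\cap\Gamma[j]\ne\emptyset]$. A non-pivotal member of $S$ has zero marginal in every $\chi_j$.

**Lemma 6.2.** *For every $\delta\in(0,1/4)$, it is NP-hard to distinguish the following two cases for a graph on $N$ vertices, where $N$ is a perfect square.*

- *Yes: there is an independent set of size at least $N^{1-\delta}$.*
- *No: every vertex set has at most $N^\delta$ pivotal members.*

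*Proof.* By [Hås99, Zuc07], it is NP-hard to tell whether a $v$-vertex graph $\Gamma_0$ has independence number at least $v^{1-\delta/2}$ or at most $v^{\delta/2}$. Fix an even $k\ge4/\delta$. Let $\Gamma$ have the $N=v^k$ tuples of vertices of $\Gamma_0$ as its vertices, with two tuples adjacent if they are adjacent in some coordinate. Its independence number is the $k$th power of that of $\Gamma_0$.

The pivotal members of $S$ with witness $j=i$ form an independent set. If instead $j\ne i$, choose a coordinate in which $i$ and $j$ are adjacent. Every tuple that agrees with $i$ in this coordinate is adjacent to $j$. So $i$ is the only member of $S$ with that entry, and there are at most $kv$ such members. In the no case, the total is at most $N^{\delta/2}+kv\le N^\delta$ for large $v$. ∎

**Theorem 6.3.** *Fix $\varepsilon>0$ and a rational $B\in(0,1]$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm achieves any of the following, even if it may output non-monotone contracts.*

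1. *A budget-feasible $K^{1-\varepsilon}$-approximation to the best monotone budget-feasible contract, for reward. If $B<1$, the same holds for profit and welfare.*
2. *A budget-feasible $K^{1/2-\varepsilon}$-approximation to the best monotone, budget-feasible, $\frac1{128K}$-small contract, for any of the three objectives.*
3. *With no budget, a $(K')^{1-\varepsilon}$-approximation to the best monotone profit, even when $H\le2$.*

*For randomized algorithms, the same holds unless $\mathrm{NP}=\mathrm{RP}$.*

*Proof.* Take $\Gamma$ from Lemma 6.2 with $\delta<\varepsilon/3$, and let $I$ be the independent set in the yes case. In each part we exhibit a gap between the yes value and the value of every permitted contract in the no case. All values are polynomially bounded, so repetition gives the randomized statement.

*Part 1.* The agents are the vertices. Let $M=2N$, $r_j=M^j$, $c_i=B(1-1/M)$ and
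$$F_j(S)=M^{-j}\Big(\big(1-\tfrac1N\big)\mathbf 1[j\in S]+\tfrac1N\chi_j(S)\Big).$$
Then $K=N$ and $|S|\le f(S)\le|S|+1$.

In the yes case, give each $i\in I$ a bonus of $c_ir_i$ at $r_i$. The bonuses form a geometric series and total at most $Br$. Since $F_i(i\mid I)=M^{-i}$, condition (1) holds. The reward is at least $N^{1-\delta}$, and the profit is at least $(1-B)N^{1-\delta}$.

In any budget-feasible contract, a non-pivotal member $i$ affects only $F_i$ among the positive outcomes. The left side of (1) is then at most $B(1-1/N)<c_i$. So all members are pivotal, and in the no case $f(S)\le N^\delta+1$.

*Part 2.* Let $K=N+1$, $s=32K$ and $\theta=N^{-3/2}$. The agents are $s$ copies of the vertex set, and $S^\sigma$ denotes the part of $S$ in copy $\sigma$. Each agent has cost $c=B\theta/(4s^2)$. The reward is $2$ with probability $|S|/(2Ns)$. For $j=1,\dots,N$, it is $2^{j+1}$ with probability
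$$2^{-j-1}\,\frac\theta s\sum_\sigma\chi_j(S^\sigma).$$

In the yes case, hire $I$ in every copy. Give each copy of $i$ a bonus of $2^{i+1}B/(4s)$ at $2^{i+1}$. This satisfies (1), is $\frac1{128K}$-small, and pays at most $Br/2$. The profit is at least $|I|/(2N)\ge N^{-\delta}/2$.

In the no case, at most $sN^\delta$ members are pivotal within their copy. Every other member affects only the outcome $2$ among the positive outcomes, and must be paid at least $2Nsc=BN\theta/(2s)$ there. The budget at that outcome is $2B$, so there are at most $4s\sqrt N$ such members. Hence
$$f(S)\le\frac{N^\delta+4\sqrt N}N+N\theta\le\frac6{\sqrt N}.$$

*Part 3.* The agents are the vertices, each with cost $c=1/(8N)$. The reward is $1$ with probability $|S|/(2N)$. For $j=1,\dots,N$, it is $1+j/N$ with probability $2^{-j}\chi_j(S)/(4N)$. Then $K'=\Theta(N)$ and $|S|/(2N)\le f(S)\le|S|/N$.

In the yes case, give each $i\in I$ a bonus of $4N2^ic$ at $1+i/N$. This satisfies (1) and costs at most $2c$ per agent in expectation. The profit is at least $|I|/(4N)\ge N^{-\delta}/4$.

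In any contract, a non-pivotal member needs $t_i(1)\ge1/4$, which costs at least $|S|/(8N)$ in expectation. A profitable contract therefore has fewer than $8$ such members. In the no case, its profit is at most $(N^\delta+8)/N$. ∎

Finally, with no budget, no monotonicity and no MLRP, three outcomes already defeat every efficient algorithm.

**Proposition 6.4.** *With no budget and $m=2$, linear contracts lose a factor $\Omega(n)$ against arbitrary contracts. So does every randomized algorithm that makes $2^{o(n)}$ value queries.*

*Proof.* Let $n$ be even, and let $S^\star$ be a uniformly random set of size $n/2$. Set $r_1=1$, $r_2=2$, $c_i=c=1/(2n)$ and $\gamma=1/(4n^2)$. With $\psi(s)=s/(2n)-s^2/(8n^2)$, define
$$G_2(S)=\psi(|S|),\qquad G_1(S)=G_2(S)+\gamma\,\mathbf 1[S=S^\star].$$
The increments of $\psi$ are at least $1/(4n)$ and its second differences equal $-\gamma$. So both functions are monotone and submodular.

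Paying $c/\gamma$ to each member of $S^\star$ only when $r=1$ satisfies (1). The profit is at least $2\psi(n/2)-1/4=3/16$.

Any other team, of size $s$, has $F_1(S)=0$. For it, (1) forces $t_i(2)\psi(s)/s\ge c$, by concavity of $\psi$. Its profit is therefore at most $s/n-cs^2\le1/(2n)$.

A linear contract for $S^\star$ needs a share of at least $1/4$ per agent, so it is unprofitable for large $n$. An algorithm with $q$ queries outputs $S^\star$ with probability at most $(q+1)/\binom n{n/2}$. ∎

## Appendix A: The Price of Frugality for Profit

The merging step of Lemma 3.4 also settles the conjecture of [FGPS25]. Here there are two outcomes, $r_1=1$, and $f$ is submodular. Hiring $S$ requires the total share $p(S)=\sum_{i\in S}c_i/f(i\mid S)$, where $0/0=0$. Let $\Lambda(b)$ be the optimal profit under budget $b$.

**Theorem A.1.** *Let $0<b<B\le1$ and $n\ge2$. Over instances with $p(\{i\})\le b$ for all $i$,*
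$$\sup\frac{\Lambda(B)}{\Lambda(b)}=\max\Big(2-b,\ \frac{k(2-kb)}{2-b}\Big),\qquad k=\min\big(\lfloor1/b+1/2\rfloor,\ \lceil2B/b\rceil-1,\ n\big).$$

*Proof.* The lower bound is [FGPS25, Theorem 5.9]. For the upper bound, let $S$ be optimal for budget $B$, and give each $i\in S$ the load $c_i/f(i\mid S)$. Starting from singletons, merge two parts whenever their combined load is at most $b$. Let $P_1,\dots,P_d$ be the final parts.

If $d=1$, then $p(S)\le b$ and the ratio is $1$. Otherwise any two parts have combined load above $b$. Summing over cyclically consecutive pairs gives $d<2B/b$.

Let $z_a$ be the smaller of $b$ and the load of $P_a$, ordered so that $z_1\le\dots\le z_d$. Then $z_1+z_2\ge b$. Also $p(P_a)\le z_a$, by submodularity and the assumption on singletons. So $f(P_a)\le\Lambda(b)/(1-z_a)$, and
$$\frac{\Lambda(B)}{\Lambda(b)}\le\Big(1-\sum_az_a\Big)\sum_a\frac1{1-z_a}.$$

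While $\sum_az_a\le1$, the right side is nonincreasing in each $z_a$, because its partial derivative is at most $-\frac1{1-z_a}+\frac{1-z_a}{(1-z_a)^2}=0$. Put $x=\min(z_1,b/2)$. Lower $z_1$ to $x$ and every other coordinate to $b-x$. The bound becomes
$$h(x)=D(x)\Big(\frac1{1-x}+\frac{d-1}{1-b+x}\Big),\qquad D(x)=1-x-(d-1)(b-x)\ge0.$$

If $d=2$, then $D=1-b$, and $h$ is convex and symmetric about $b/2$. So $h(x)\le h(0)=2-b$.

If $d\ge3$, then $D$ has slope $d-2\ge1$ and $D(x)\le1-b+x$. Both terms of $h$ are therefore nondecreasing on $[x,b/2]$, and $h(x)\le h(b/2)=d(2-db)/(2-b)$. This concave quadratic in $d$ peaks at $1/b$. Among the integers $d\le\min(\lceil2B/b\rceil-1,n)$, it is largest at $d=k$. ∎
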